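\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem 1}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[The optimal bound on Lyapunov exponents]
{The optimal bound on Lyapunov exponents\\ at the first bifurcation of H\'enon-like families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a^*$ be the parameter at which the horseshoe of a strongly dissipative H\'enon-like family loses its hyperbolicity. Takahasi proved that, on a parameter set of full density at $a^*$, every ergodic measure has a Lyapunov exponent larger than $\frac14\log2$. We replace this constant by any number below $\frac12\log 2$, for sufficiently strong dissipation, and give a power bound on the exceptional parameters. We show that $\frac12\log2$ is optimal, already for the H\'enon family. For that family we also prove that uniform hyperbolicity has positive lower density at $a^*$.
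\end{abstract}
\maketitle

\section{Introduction}

When a surface diffeomorphism loses uniform hyperbolicity through a tangency, one would like to know how much hyperbolicity survives at the parameters which immediately follow. In the framework of Palis this is measured by Lebesgue density. Suppose the bifurcation occurs as $a$ decreases through $a^*$. The \emph{lower} and \emph{upper densities} of a parameter set $E$ are the lower and upper limits of
$$\eps^{-1}\Leb(E\cap[a^*-\eps,a^*])\quad\text{as }\eps\to+0.$$
A phenomenon is \emph{prevalent} if it occurs with positive lower density.

For tangencies outside the limit set, the answer is governed by the Hausdorff dimension of the horseshoe. Hyperbolicity has full density if the dimension is less than one \cite{PT}, and generically does not if it is greater than one \cite{MY,PY}. Hyperbolicity and tangencies can both be prevalent \cite{Mo}. Much less is known when the tangency lies inside the limit set.

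The basic example of the latter situation is a H\'enon-like family of diffeomorphisms
\begin{equation}\label{henon}
f_a\colon(x,y)\mapsto(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad 0<b\ll1.
\end{equation}
We assume that $\Phi$ is bounded and $C^2$ in $(a,x,y)$, with derivatives bounded on compact sets uniformly in $b$. Let $K_a$ be the set of points with bounded two-sided orbit. It contains the non wandering set $\Omega_a$. Only a fixed square containing $K_a$ matters below. Hence, after rescaling $y$, everything applies with $b\asymp\sqrt{|J|}$ to the H\'enon family of Jacobian $J$,
$$H_{a,J}\colon(x,y)\mapsto(1-ax^2-Jy,x).$$

By \cite{BS,CLR} (see also \cite[Sect.1]{T2}), for small $b$ there is a \emph{first bifurcation parameter} $a^*$, tending to $2$ as $b\to0$, such that:
\begin{itemize}
\item $K_a$ is a hyperbolic set for $a>a^*$;
\item $K_{a^*}$ contains an orbit of tangency, and so is not hyperbolic.
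\end{itemize}
Let $\mathcal M^e(f)$ be the set of ergodic invariant Borel probability measures of $f$. Let $\chi^s(\mu)\le\chi^u(\mu)$ be the Lyapunov exponents of $\mu\in\mathcal M^e(f)$, and put $\chi_{\min}(f)=\inf_\mu\chi^u(\mu)$.

\begin{theorem}[Takahasi {\cite[Theorem A]{T3}}]
For small $b$ there is a set $\Delta$ of full density at $a^*$ such that $\chi^s(\mu)<\frac13\log b$ and $\chi^u(\mu)>\frac14\log2$ for all $a\in\Delta$ and $\mu\in\mathcal M^e(f_a)$.
\end{theorem}

Berger \cite[Theorem A]{Be2} proved $\chi_{\min}>0$ for H\'enon-like attractors of Benedicks--Carleson type. Neither result determines the size of $\chi_{\min}$, which leaves the question:
$$\text{\it What is the best lower bound on $\chi_{\min}(f_a)$ valid with full density?}$$
Our first two theorems show that, as $b\to0$, the answer is $\frac12\log 2$.

\begin{theorema}
For every $\eta\in(0,\frac14\log2)$ there exist $b_0,\eps_0,c>0$ such that for $0<b<b_0$ there is a Borel set $\Delta_\eta\subset[a^*-\eps_0,a^*]$, containing $a^*$, with the following properties:
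\begin{itemize}
\item[(a)] $\Leb([a^*-\eps,a^*]\setminus\Delta_\eta)\le\eps^{1+c}$ for all $\eps\in(0,\eps_0]$;
\item[(b)] for all $a\in\Delta_\eta$ and $\mu\in\mathcal M^e(f_a)$, with $C$ independent of $b$,
$$\chi^s(\mu)\le\log(Cb)<0<\tfrac12\log2-\eta\le\chi^u(\mu).$$
\end{itemize}
\end{theorema}

We construct $\Delta_\eta$ independently of $\Delta$, and do not claim that it contains $\Delta$. Since $\eps_0$ does not depend on $b$, Theorem A also reaches the parameter range of the attractors of \cite{BC,Be1}.

\begin{theoremb}
For every $\eta>0$ and Lebesgue almost every sufficiently small $J$, of either sign, the set of $a$ for which the non wandering set of $H_{a,J}$ is not hyperbolic and
$$\left|\chi_{\min}(H_{a,J})-\tfrac12\log2\right|\le\eta$$
has upper density at least $1-\eta$ at $a^*$.
\end{theoremb}

Thus $\frac12\log2$ cannot be increased in Theorem A, even if (a) is weakened to full density. By contrast, $\chi_{\min}(f_{a^*})\to\log 2$ as $b\to0$ (see \cite[Sect.1]{T4}). We do not know whether Theorem B holds for every small $J$, or with lower density.

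Whether uniform hyperbolicity is prevalent at $a^*$ was left open in \cite{T2,T3}, and it is suspected in \cite{T3} that all or ``most'' parameters in $\Delta$ are non hyperbolic. Theorem B confirms an asymptotic form of this. For the H\'enon family, the form with density one is false.

\begin{theoremc}
There exists $c>0$ such that for every sufficiently small $J\ne0$, the set of $a$ for which $K_a$ is a hyperbolic set of $H_{a,J}$ has lower density at least $c|J|^{3/2}$ at $a^*$.
\end{theoremc}

The closest earlier result is that of Rios \cite{Ri} on horseshoes with three branches, whose hypotheses exclude H\'enon-like maps.

\section{Ideas and organization of the proof of Theorem A}

The proof has two steps.
\medskip

\noindent{\it Step 1.} We exclude parameters so that derivatives along all critical orbits grow at a rate close to $\log2$.
\medskip

\noindent{\it Step 2.} An orbit passing at distance $e^{-r}$ from a critical point follows it for at most about $2r/\log2$ iterates, and gains a factor of about $e^r$. This gives the rate $\frac12\log2$ along arbitrary orbits, in the following form.

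\begin{prop}\label{key}
There exist $b_0,\eps_0,c$ and $\Delta_\eta\ni a^*$ satisfying Theorem A(a), such that for all $a\in\Delta_\eta$ and $z\in K_a$ there are integers $n_l\to\infty$ and $0\le s_l\le2n_l$ with
$$\|D_{f_a^{s_l}z}f_a^{n_l}\|\ge e^{(\frac12\log2-\eta)n_l}.$$
\end{prop}

Let us deduce Theorem A(b). Write $f=f_a$ and let $\mu\in\mathcal M^e(f)$, $\epsilon>0$. Choose $k$ so that $\varphi=\frac1k\log\|Df^k\|$ satisfies $\int\varphi\,d\mu\le\chi^u(\mu)+\epsilon$. Cutting an orbit into blocks of length $k$, and averaging over the $k$ ways of doing so, gives
$$\log\|D_{f^sz}f^n\|\le\sum_{j=s}^{s+n-1}\varphi(f^jz)+{\rm const}\qquad(z\in K_a).$$
For $\mu$-a.e. $z$ and $s\le2n$ the right-hand side is $n\int\varphi\,d\mu+o(n)$, by the Ergodic Theorem. Proposition \ref{key} yields the bound on $\chi^u$. The bound on $\chi^s$ follows from $\chi^s+\chi^u=\int\log|\det Df|\,d\mu$.

The decomposition of orbits into bound and free segments is due to Benedicks and Carleson \cite{BC}. Constructing critical points from finite backward orbits follows Takahasi \cite{T1}, and the doubling of close return times is from \cite{T3}. The treatment of essential returns is modeled on Tsujii \cite{Ts}. In our parameter exclusion critical points are compared two at a time, so that they never have to be continued in the parameter. This keeps it short enough to be given in full.

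Proposition \ref{key} is proved in Sect.3, Theorem B in Sect.4, and Theorem C in Sect.5.

\section{Proof of Theorem A}

\subsection{Preliminaries}
Rescaling $b$, assume $|\Phi|\le1$. All bounded orbits lie in $S=[-2,2]^2$. We modify $f$ outside $S$ so that $f=(g_a(x),0)+b\Phi$, where $7\le|g_a'|\le9$ for $|x|\ge2$, and the first and second derivatives of $g$ and $\Phi$ in $(a,x,y)$ are bounded on the plane. Invertibility will be used only on $S$. Then $\|Df\|\le10$, and $f$ takes values in $V=\{|y|\le b\}$. The second components of all derivatives of $f$ are $O(b)$, and $\det Df=O(b)$ in $C^1$.

The constants $C,c$, and those in $O(\cdot)$ and $\asymp$, depend only on these bounds. Fix a large constant $B$ of this kind. Then choose
$$\alpha,\ \delta,\ L,\ R,\ N_0$$
in this order, the first two small and the others large integers. Finally take $(a,b)$ close to $(2,0)$; this determines $b_0$ and $\eps_0$. We write $C_\delta$ for constants which also depend on $\alpha,\delta$. Put
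$$\beta=\sqrt b,\quad\lambda_0=\log2-\alpha,\quad\lambda=\log2-20\alpha,\quad I=\{|x|\le\delta\}.$$
For a point $z$ write $z_j=(x_j,y_j)=f^jz$ and $w_j(z)=D_{fz}f^{j-1}e_1$, where $e_1,e_2$ is the standard basis.

\begin{lemma}\label{out}
If $z_0,\dots,z_{n-1}\notin I$ and $v$ has slope at most $\beta$, then $|D_zf^nv|\ge\delta e^{\lambda_0n}|v|$. If moreover $z_n\in I$, the factor $\delta$ can be dropped.
\end{lemma}
\begin{proof}
Let $\phi(x)=\max\{1-x^2,\delta^2\}^{1/2}$. The identity $1-(1-2x^2)^2=4x^2(1-x^2)$ gives
\begin{equation}\label{cheb}
|g_2'(x)|\phi(x)\ge2\phi(g_2(x))\qquad(|x|\ge\delta).
\end{equation}
Outside $I$ slopes remain at most $\beta$. So each iterate multiplies $|v|/\phi(x)$ by at least $2-o(1)$, as $(a,b)\to(2,0)$. It remains to note that $\delta\le\phi\le1$, and that $\phi\ge\sqrt{1-\delta^2}$ on $I$.
\end{proof}

\subsection{Products of derivatives}
The next lemma is a form of the usual estimates on most contracted directions \cite{BC,WY}.

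\begin{lemma}\label{sigma}
Let $M_j=D_\xi f^j$, let $e,e'$ be orthonormal, and suppose $|M_je|\ge10^{-8j}$ for $j\le n$. Write $M_je'=\sigma_jM_je+e_j'$ with $e'_j\perp M_je$. Then $|e'_j|\le(Cb)^j$. For $j<n$, the difference $\sigma_{j+1}-\sigma_j$ and its first derivatives in $(a,\xi)$ are bounded by $C(Cb)^j$. In particular $\|M_n\|\le C|M_ne|$.
\end{lemma}
\begin{proof}
We have $\sigma_0=0$ and
$$e_j'=\pm\frac{\det M_j}{|M_je|^2}(M_je)^\perp,\qquad\sigma_{j+1}-\sigma_j=\frac{\langle Df\,e_j',M_{j+1}e\rangle}{|M_{j+1}e|^2}.$$
In $C^1$, the factor $\det M_j$ is bounded by $(Cb)^j$ and all other factors by $C^{j+1}$.
\end{proof}

Suppose $|w_j(z)|\ge1/4$ for $1\le j\le m$. Apply the lemma with $\xi=fz$ and $(e,e')=(e_1,e_2)$. For $v=(1,s)$ with $|s|\le1$, write $D_zfv=(v',v'')$ and define
$$A_j(a,z,s)=v'+\sigma_{j-1}(fz)v''.$$
Since $v''=O(b)$ in $C^1$, for $1\le i\le j\le m$ we get
\begin{equation}\label{A}
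\begin{gathered}
|D_zf^jv-A_jw_j(z)|\le\beta^j,\qquad|A_j-A_i|\le\beta^i,\\
A_j=-2ax+O(\beta)\ \text{ in }C^1.
\end{gathered}
\end{equation}

\begin{lemma}\label{dist}
Let $v_j=D_zf^jv\ne0$ for $j\le n$, and put $D_j=|v_j|/\min_{j\le i\le n}|v_i|$. Let $k\le n$.
\begin{itemize}
\item[(a)] $\|D_{z_j}f^{k-j}\|\le CD_j^{9/8}|v_k|/|v_j|$ for $j\le k$.
\item[(b)] Let $z_j'=f_{a'}^jz'$ and $v_j'=D_{z'}f_{a'}^jv$. If
$$\sum_{j<k}(|z_j'-z_j|+|a'-a|)D_j^{9/8}\le c,$$
then $|v_j'-v_j|\le|v_j|/5$ for $j\le k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $i\in[j,k]$ minimize $10^{8i}|v_i|$. Lemma \ref{sigma} gives $\|D_{z_i}f^{k-i}\|\le C|v_k|/|v_i|$. Also $\|D_{z_j}f^{i-j}\|\le10^{i-j}\le(|v_j|/|v_i|)^{1/8}$. This proves (a).

Since $D_{j+1}\le D_j|v_{j+1}|/|v_j|$, (a) gives $\|D_{z_{j+1}}f^{k-j-1}\|\,|v_j|\le CD_j^{9/8}|v_k|$. Now (b) follows by induction from
$$v_k'-v_k=\sum_{j<k}D_{z_{j+1}}f^{k-j-1}\,(D_{z_j'}f_{a'}-D_{z_j}f_a)\,v_j'.\qedhere$$
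\end{proof}

\subsection{Critical points}
Let $m\ge1$. An \emph{$m$-past} is a point $p$ with a vector $u\ne0$; it \emph{ends} at $f^mp$ with the vector $D_pf^mu$. It is \emph{$k$-rising} if $|D_pf^ju|\le k|D_pf^mu|$ for $0\le j\le m$. If $k\le3$, the final vector has slope $O(b)$.

\begin{lemma}\label{var}
Let $(a,p,u)$ be a $C^1$ path of $3$-rising $m$-pasts, ending at $(x,y)$ with slope $s$. Then
$$|\dot y|+|\dot s|\le\beta(|\dot x|+|\dot a|)+\beta^m(|\dot p|+|\dot u|/|u|).$$
\end{lemma}
\begin{proof}
Write $z_{-j}=f^{m-j}p$ and $v_{-j}=D_pf^{m-j}u$. Multiplying $u$ by a constant, assume $|v_0|=1$ at the point considered. Then $10^{-j}\le|v_{-j}|\le3$. Put $\mathcal N_j=|v_{-j}\times\dot z_{-j}|$ and $\Theta_j=|v_{-j}\times\dot v_{-j}|$. Since $\det Df$ and the second components of the derivatives of $f$ are $O(b)$,
$$\mathcal N_{j-1}\le Cb(\mathcal N_j+|\dot a|),\qquad\Theta_{j-1}\le Cb(\Theta_j+|\dot z_{-j}|+|\dot a|).$$
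Hence $\mathcal N_j\le Cb|\dot a|+3(Cb)^{m-j}|\dot p|$. Split $\dot z_{-j}=\tau v_{-j}+e$ with $e\perp v_{-j}$. Then $|e|\le10^j\mathcal N_j$ and $\dot z_0=\tau v_0+Df^je+O(C^j|\dot a|)$. Therefore
$$|\dot z_{-j}|\le C^j\bigl(|\dot z_0|+|\dot a|+(Cb)^{m-j}|\dot p|\bigr).$$
Inserting this in the second recursion gives
$$\mathcal N_0+\Theta_0\le Cb(|\dot z_0|+|\dot a|)+(Cb)^m(|\dot p|+|\dot u|/|u|).$$
Finally $\mathcal N_0\asymp|\dot y-s\dot x|$, $\Theta_0\asymp|\dot s|$ and $s=O(b)$.
\end{proof}

The first and second derivatives of $f^j$ are bounded by $C^j$. So for large $B$ the following holds.
\begin{itemize}
\item[(P)] Let $|u|=1$ and $j\le m$. Moving $(a,p,u)$ by at most $B^{-m}$ changes $D_pf^ju$ and $w_j(f^mp)$ by at most $1/100$. In particular, for $k=1,2$, a $k$-rising $m$-past remains $(k+1)$-rising. Moving $(a,z)$ by at most $B^{-m}$ changes $w_j(z)$ by at most $1/100$.
\end{itemize}
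The \emph{curve} of a $2$-rising $m$-past with $|u|=1$ is the $f^m$-image of the segment $\{p+\ell u\colon|\ell|\le B^{-m}\}$. By (P) and Lemma \ref{var}, it is the graph of a function whose first and second derivatives are $O(\beta)$. It extends horizontally by at least $B^{-m}/3$ on both sides of $f^mp$.

A point $\zeta\in I$ is a \emph{critical point of order $m$} if some $2$-rising $m$-past, with $p\in[-2,2]\times[-1,1]$ and $|u|=1$, ends at $\zeta$ with slope $s$, and
$$|w_j(\zeta)|\ge1/3\quad(1\le j\le m),\qquad|A_m(a,\zeta,s)|\le2\beta^m.$$
These points form a compact set. By \eqref{A} this set decreases with $m$ and lies within $O(\beta)$ of the origin. A point which is critical of every order has \emph{order $\infty$}.

\begin{lemma}\label{cell}
If $(a,p,u)$ and $(a',p',u')$ are within $B^{-2m}$ of each other and define critical points $\zeta,\zeta'$ of order $m$, then $|\zeta-\zeta'|\le|a-a'|+C\beta^m$.
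\end{lemma}
\begin{proof}
Let $x,x'$ be the first coordinates of $\zeta,\zeta'$. Join the two triples by a linear path $(a_\tau,p_\tau,u_\tau)$, $0\le\tau\le1$. For $|\ell|\le B^{-m}/2$, consider the first coordinate of $f_{a_\tau}^m(p_\tau+\ell u_\tau)$. Its $\ell$-derivative has modulus at least $1/3$, and its $\tau$-derivative has modulus at most $B^{-m}/100$. So we can choose $\ell(\tau)$, with $\ell(0)=\ell(1)=0$ and $|\dot\ell|\le1$, such that this coordinate equals $(1-\tau)x+\tau x'$.

Along the new path $\dot x=x'-x$ and $\dot a=a'-a$. By (P), \eqref{A} and Lemma \ref{var},
$$|\dot A_m+2a_\tau\dot x|+|\dot y|\le C\beta(|\dot x|+|\dot a|)+C\beta^m.$$
Integrate, and use $|A_m|\le2\beta^m$ at both ends.
\end{proof}

\subsection{Recovering expansion}
A parameter is \emph{$n$-good} if every critical point $\zeta$ of every order $m$ satisfies, for all $k\le\min\{n,Lm\}$,
\begin{equation}\tag{$G_k$}
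|w_k(\zeta)|\ge e^{\lambda(k-1)},\qquad|w_k(\zeta)|\ge e^{-\alpha k}|w_j(\zeta)|\quad(1\le j\le k).
\end{equation}
It is \emph{good} if it is $n$-good for all $n$. We define $\Delta_\eta$ to be the set of good parameters in $[a^*-\eps_0,a^*]$. Its complement is $\sigma$-compact.

Since $(a,b)$ is close to $(2,0)$, every critical orbit stays near $(\pm1,0)$ for $1\le j\le N_0$, with $|w_{j+1}|\ge e^{2\lambda_0}|w_j|$. So every parameter is $N_0$-good.

\begin{lemma}\label{bind}
Let $a$ be $n$-good and $1\le M\le n/L$. Suppose that a $1$-rising $M$-past in $V$ ends at $z\in I$ with the vector $v=(1,s)$. Put $\ell_j=|D_zf^jv|/|v|$. There exist $m\in[1,M]$ and $r\ge\log\frac1{5\delta}$ such that
\begin{equation}\label{adm}
\frac{3r}L\le m\le\frac{\alpha r}{10},\quad|A_m(a,z,s)|\le e^{-r},\quad|w_j(z)|\ge\frac12\ \ (j\le m),
\end{equation}
and a critical point $\zeta$ of order $m$ with $|z-\zeta|\le e^{-r}$. Moreover one of the following holds.
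\begin{itemize}
\item[(a)] There is $p\le2r/\lambda$ such that for $0\le j\le k\le p$,
\begin{gather*}
\ell_p\ge e^{(1-14\alpha)r},\qquad\ell_j\le e^{-\alpha(p-j)}\ell_p,\\
e^{-(1+\alpha)r}\le\ell_j\le e^r,\qquad\ell_j\le\max\{1,e^{4\alpha r}\ell_k\}.
\end{gather*}
If $r<R$, then $p\le r/\lambda_0$.
\item[(b)] $m=M$, $r=LM/3$, $\ell_M\le e^{-LM/4}$, and $|w_j(z)-w_j(\zeta)|\le|w_j(\zeta)|/5$ for $j\le10M$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Shadowing.} Suppose that $m\le M$ and $r\ge\log\frac1{5\delta}$ satisfy \eqref{adm}. Then $\alpha r\ge10$ and $100\beta^m\le e^{-r}\le B^{-m}$. Consider the curve of the $m$-past formed by the last $m$ steps. Along it $dA_m/dx\in[-5,-3]$. So $A_m$ vanishes at a point $\zeta$, joined to $z$ by an arc $\gamma$ of length at most $e^{-r}$ on which $|A_m|\le e^{-r}$. By (P), $\zeta$ is critical of order $m$.

As $2r/\lambda\le3r\le Lm$, the point $\zeta$ satisfies $(G_k)$ for $k\le2r/\lambda$. Hence the first $q$ with $|w_q(\zeta)|>e^{(2-10\alpha)r}$ satisfies $10m\le r/3\le q\le2r/\lambda$. If $r<R$, then $q\le N_0$ and so $q\le r/\lambda_0$. We claim that
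\begin{equation}\label{shadow}
|w_j(\xi)-w_j(\zeta)|\le|w_j(\zeta)|/5\qquad(\xi\in\gamma,\ j\le q).
\end{equation}
Assume this for $j<k$, where $k\le q$. For these $j$ we have $|A_j|\le2e^{-r}+\beta^j$ on $\gamma$. Integrating \eqref{A} along $\gamma$ gives
$$|f^j\xi-f^j\zeta|\le Ce^{-2r}|w_j(\zeta)|+e^{-r}\le Ce^{-10\alpha r}.$$
Apply Lemma \ref{dist}(b) to the vectors $w_j(\zeta)$, $j\le q$, for which $D_j\le e^{3\alpha r}$. The sum there is at most $Cre^{-6\alpha r}$, which is small by the choice of $\delta$. So \eqref{shadow} holds for $j=k$.

\emph{Choice of $m$ and $r$.} Put $r(m)=\min\{-\log|A_m(a,z,s)|,Lm/3\}$. The pair $(1,r(1))$ is as above, because $|A_1|\le5\delta$. Suppose that $(m,r(m))$ is as above, with $m<M$ and $r(m)=Lm/3$. Then \eqref{shadow} gives $|w_{m+1}(z)|\ge1/2$, and \eqref{A} gives $r(m+1)\ge Lm/3-1$. So $(m+1,r(m+1))$ is as above too. We thus reach a pair $(m,r)$ with either $(m,r)=(M,LM/3)$ or $|A_m|=e^{-r}$. In the first case (b) follows from \eqref{A} and \eqref{shadow}.

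\emph{Recovery.} In the second case \eqref{A} and \eqref{shadow} give
$$\tfrac12e^{-r}|w_j(\zeta)|\le\ell_j\le2e^{-r}|w_j(\zeta)|\qquad(m\le j\le q).$$
For $1\le j<m$ we have $10^{-m}\ell_m\le\ell_j\le10^j(e^{-r}+2\beta^j)\le1$. Let $p\in[0,q]$ maximize $e^{-\alpha p}\ell_p$. Then $\ell_p\ge e^{-3\alpha r}\ell_q\ge e^{(1-14\alpha)r}$. The other inequalities in (a) follow from these bounds, $(G_k)$ and $m\le\alpha r/10$.
\end{proof}

\subsection{Bound/free structure}\label{bf}
Let $a$ be $n$-good, $N_0\le n\le\infty$, and let $fz\notin I$. Write $w_j=w_j(z)$. We define \emph{returns} $t_1<t_2<\cdots$ as follows. Let $t_1\ge2$ be the first $j\ge1$ with $z_j\in I$. At $t_i$ apply Lemma \ref{bind} to the direction of $w_{t_i}$, with
$$M=\min\{t_i-1,\lfloor n/L\rfloor\}.$$
Call the resulting number $r_i$ the \emph{depth}. In case (b), call $t_i$ a \emph{close return} and stop. In case (a), call the times in $(t_i,t_i+p_i)$ \emph{bound}, and let $t_{i+1}$ be the first $j\ge t_i+p_i$ with $z_j\in I$. The other times, up to the close return if there is one, are \emph{free}.

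Put $H_i=\log|w_{t_i}|$ and $\chi_0=(1-14\alpha)\lambda/2$. By induction, Lemmas \ref{out} and \ref{bind} give $H_{i+1}\ge H_i+0.99r_i$ and, for free $k$,
\begin{equation}\label{free}
|w_k|\ge\delta e^{\alpha(k-j)}|w_j|\quad(j\le k),\qquad|w_k|\ge\delta e^{\chi_0(k-1)}.
\end{equation}
The factor $\delta$ can be dropped for $k=t_i$ and $k=t_i+p_i$. At these times $w_k$ therefore has a $1$-rising past and slope $O(b)$, as the construction requires.

Define $E_1=0$ and $E_{i+1}=\max\{E_i-0.9r_i,\,0.3r_i\}$. Call $t_i$ \emph{deep} if $r_i\ge R$, and \emph{essential} if in addition $E_i\le r_i/2$.

\begin{lemma}\label{ess}
\begin{itemize}
\item[(a)] $\sum_{1\le j\le k\le t_i}|w_j|^{17/8}|w_k|^{-9/8}\le C_\delta e^{H_i+E_i}$.
\item[(b)] Up to any time, the total depth of the essential returns is at least $2/5$ of the total depth of the deep returns.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{free}, the terms with $k$ free add up to at most $C_\delta\sum_{k\le t_i}|w_k|\le C_\delta e^{H_i}$. Let $k$ be in the bound period of $t_l$, $l<i$. By Lemma \ref{bind}(a), the sum over $j\le t_l$, and each term with $j>t_l$, is at most $C_\delta e^{H_l+\frac98(1+\alpha)r_l}$. Since $p_l\le3r_l$, the whole sum is at most $C_\delta e^{H_i}X_i$, where
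$$X_i=1+\sum_{l<i}e^{H_l+1.25r_l-H_i}.$$
We have $X_{i+1}\le1+e^{-0.99r_i}X_i+e^{0.26r_i}$. As $r_i$ is large, $X_i\le e^{E_i}$ by induction. This proves (a).

The quantity $\max\{E_i,0.3R\}$ starts at its least possible value. It does not increase at a return which is not deep. It increases by at most $0.3r_i$ at an essential return, and decreases by at least $0.2r_i$ at any other deep return. This proves (b).
\end{proof}

\subsection{Position of the critical values}\label{position}
This is the only part of the proof which uses the first bifurcation. Let $P$, $Q$ be the fixed saddles near $(1/2,0)$, $(-1,0)$.

\begin{lemma}\label{env}
There are functions $\gamma^-\le\gamma^+$ on $[-0.1,0.1]$, with graphs in $W^u(P)\cup W^u(Q)$, such that for $k\ge1$ the part of $f^kS$ over this interval lies between $\gamma^--\beta^k$ and $\gamma^++\beta^k$. Their $C^2$ norms and their $a$-derivatives are $O(b)$.
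\end{lemma}
\begin{proof}
Let $S^\pm=S\cap\{\pm x\ge0.1\}$. Over $[-1.2,0.96]$ the set $fS$ consists of the two disjoint strips $fS^\pm$. Reflecting $y$, assume that $fS^+$ is the upper one. Let $\mathcal G_\pm$ be the graph transforms of $f|S^\pm$. They send nearly horizontal graphs of bounded curvature to graphs of $C^2$ norm $O(b)$, and contract $C^0$ distances by a factor $O(b)$.

If $\det Df>0$, then $\mathcal G_-$ preserves the vertical order and $\mathcal G_+$ reverses it. By induction, over $[-1.2,0.96]$ the set $f^kS$ lies above $\mathcal G_-^k(-2)$. Take for $\gamma^-$ the fixed graph of $\mathcal G_-$, which lies in $W^u(Q)$, and put $\gamma^+=\mathcal G_+\gamma^-$.

If $\det Df<0$ the roles are exchanged, and over $[-0.8,0.96]$ the set $f^kS$ lies below $\mathcal G_+^k(2)$. Take for $\gamma^+$ the fixed graph of $\mathcal G_+$, which lies in $W^u(P)$, and put $\gamma^-=\mathcal G_-\gamma^+$.
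\end{proof}

Near $x=1$ the preimage of $W^s_{\rm loc}(Q)$ is a graph $x=\psi(y)$. By the stable manifold theorem, $\psi=x^+(a)+O(b)$ in $C^2$ with respect to $(a,y)$, where $x^+(a)=(1+\sqrt{1+4a})/(2a)$. Note that $(x^+)'(2)=-1/3$. Define
$$h(z)=x_1-\psi(y_1)=1-ax^2-x^+(a)+O(b).$$
Points of $I$ with $h>0$ escape to infinity through $\{|x|\ge1-\delta\}$.

On every graph over $[-0.1,0.1]$ in $S$ with first and second derivatives at most $5$, the function $h$ has second derivative at most $-3$ and an interior maximum. Since $f$ is a local diffeomorphism, $dh\ne0$, so $\partial_yh\ne0$ at the maximum. By connectedness, its sign depends neither on the graph nor on $a$. Reflecting $y$, assume that it is positive, and put
$$\mm(a)=\max_{\gamma^-}h.$$
We have $\mm(a)>0$ if $a>2$ is fixed and $b$ is small. A zero of $\mm$ gives a tangency in $K_a$, so there is none with $a>a^*$. Hence $\mm(a^*)\ge0$, and $\mm(a)\ge a-a^*$ for $a\le a^*$.

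\begin{lemma}\label{value}
Let $\zeta=(x_0,y_0)$ be a critical point of order $m\le\infty$, with $h_0=h(\zeta)\le0$. Let $T\le\infty$ be the first $j\ge1$ with $|x_j|<1-\delta$, and suppose $T\le Lm$. Put $Y_0=y_0-\gamma^-(x_0)$. Then
$$|h_0|\ge\frac\delta2(4+5\delta)^{-T},\qquad h_0+h_0^2\ge\mm(a)+\frac12\max\{Y_0,0\}\inf_S|\partial_yh|.$$
\end{lemma}
\begin{proof}
Join $f\zeta$ to $\xi=(\psi(y_1),y_1)$ by a horizontal segment, of length $|h_0|$. Each of the next $T-1$ iterates stretches it by a factor between $4-5\delta$ and $4+5\delta$. If $T<\infty$, its length is then at least $\delta/2$. This proves the first inequality.

Let $k\le\min\{m,T\}$ be finite, and let $(1,s)$ be the direction defining $\zeta$ as a critical point of order $k$. The vector $(\psi',1)$ at $\xi$ is contracted at the rate $O(b)$, so $|\psi'+\sigma_{k-1}(\xi)|\le C(Cb)^{k-1}$. By Lemma \ref{sigma}, $\sigma_{k-1}$ is $C$-Lipschitz on the segment. Since $A_k-dh(1,s)=(\psi'+\sigma_{k-1}(f\zeta))v''$, we get
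\begin{equation}\label{dh}
|dh(1,s)|\le Cb|h_0|+3\beta^k.
\end{equation}

Put $s_0=s-(\gamma^-)'(x_0)=O(b)$. Take the largest $i\le k$ with $|s_0|\le B^{-i}/3$. By Lemma \ref{env}, the curve of the $i$-past of $\zeta$ lies above $\gamma^--\beta^i$. Evaluating at $x_0-s_0$ gives $Y_0\ge s_0^2/2-\beta^i$. If $i<k$, then $\beta^i\le s_0^2/4$. So in any case $Y_0+\beta^k\ge s_0^2/4$. Consequently
$$\tilde\gamma(x)=\gamma^-(x)+Y_0+\beta^k+s_0(x-x_0)+2(x-x_0)^2$$
satisfies $\tilde\gamma-\gamma^-\ge(Y_0+\beta^k)/2\ge0$. Differentiating the maximum of $h$ along the linear homotopy from $\gamma^-$ to $\tilde\gamma$, we obtain
$$\max_{\tilde\gamma}h\ge\mm(a)+\tfrac12\max\{Y_0,0\}\inf_S|\partial_yh|.$$
On the other hand, $\tilde\gamma$ passes $\beta^k$ above $\zeta$ with slope $s$. By concavity and \eqref{dh}, $\max_{\tilde\gamma}h\le h_0+h_0^2/2+C\beta^k$. If $T=\infty$, let $k\to\infty$. Otherwise take $k=\min\{m,T\}\ge T/L$; then $C\beta^k\le h_0^2/2$ by the first inequality.
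\end{proof}

\subsection{Parameter exclusion}
Fix $\eps\le\eps_0$ and $n\ge N_0$, and put $m_0=\lceil(n+1)/L\rceil$. Let $\mathcal E_n$ be the set of $a\in[a^*-\eps,a^*]$ which are $n$-good but not $(n+1)$-good. For each $a\in\mathcal E_n$ choose a critical point $\zeta$ of order $m_0$ violating $(G_{n+1})$, and a past $(p,u)$ defining it. Consider the returns $t_i\le n$ of $\zeta$. They satisfy $t_i>N_0$, $r_i\le n/3$ and $H_i\le n\log10$, and hence $\sum r_i\le3n$.

\begin{lemma}\label{deep}
The total depth of the deep returns is at least $\alpha n/3$.
\end{lemma}
\begin{proof}
Suppose there is a close return $t$. If $M=t-1<\lfloor n/L\rfloor$, then $t+M\le n$, and Lemma \ref{bind}(b) contradicts $(G_{t+M})$. So $M=\lfloor n/L\rfloor$, and the depth is at least $n/4$.

Now suppose that there is no close return and that the statement fails. Then every $r_i\le\alpha n/3$. Whether $n+1$ is bound or free, Lemma \ref{bind}(a) and \eqref{free} give $|w_{n+1}|\ge e^{-\alpha n}|w_j|$ for $j\le n$.

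The deep bound periods, together with an unfinished bound period, occupy at most $2\alpha n$ iterates. Completed bound periods lose nothing, and the unfinished bound or free period loses at most a factor $e^{-\alpha n}$. Apart from this, the growth rate is at least $(1-14\alpha)\lambda_0$. Hence
$$\log|w_{n+1}|\ge(1-14\alpha)\lambda_0(1-2\alpha)n-\alpha n\ge\lambda n.$$
So $(G_{n+1})$ holds, a contradiction.
\end{proof}

Divide the space of triples $(a,p,u)$ into at most $CB^{8m_0}\le e^{\alpha^2n}$ \emph{cells} of diameter at most $B^{-2m_0}$. The \emph{pattern} of $a$ is the list of the triples $(t_i,\lfloor r_i\rfloor,\lfloor H_i\rfloor)$ over the essential returns.

\begin{lemma}\label{sep}
Suppose that $a,a'\in\mathcal E_n$ have the same cell, and that their patterns share a triple $(t,\bar r,\bar H)$. Then $|a-a'|\notin(e^{-\bar H-0.9\bar r},e^{-\bar H-0.6\bar r}]$.
\end{lemma}
\begin{proof}
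Suppose otherwise. Let $m,m'$ be the orders given by Lemma \ref{bind} at time $t$, and assume $m\le m'$. Since $|a-a'|\ge e^{-3n}\ge C\beta^{m_0}$, Lemma \ref{cell} gives $|\zeta-\zeta'|\le2|a-a'|$. Join $(a,\zeta)$ to $(a',\zeta')$ by a segment, parametrized by its first coordinate. Let $z_j$ and $\tilde w_j$ denote the orbit and the vectors along this path, and let $w_j=w_j(\zeta)$.

Suppose that $k\le t$ and that $|\tilde w_j-w_j|\le|w_j|/5$ for $j\le k$, along the whole path. By $(G_j)$ and Lemma \ref{dist}(a),
\begin{equation}\label{tail}
\|D_{z_j}f^{k-j}\|\le C\,10^{j/8}e^{-9\lambda j/8}|\tilde w_k|\le Ce^{-j/3}|\tilde w_k|\qquad(1\le j\le k).
\end{equation}
Since $\dot z_{j+1}=Df\dot z_j+\partial_af$, it follows that $|\dot z_k|\le C|w_k|$, and likewise for smaller indices. By Lemma \ref{ess}(a), and because $t$ is essential, the sum in Lemma \ref{dist}(b) is then at most
$$C_\delta|a-a'|e^{\bar H+\bar r/2}\le C_\delta e^{-R/10}\le c.$$
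By induction the supposition holds for $k=t$.

For $(a,b)=(2,0)$ and the orbit of the origin, direct computation gives $\dot z_j=\frac13(w_j+e_1)$ for $j\ge2$. So along our path $|\dot z_{N_0}-\frac13\tilde w_{N_0}|\le1$. By \eqref{tail},
$$|\dot z_t-\tfrac13\tilde w_t|\le Ce^{-N_0/3}|\tilde w_t|.$$
The $(t-1)$-past $(z_1,e_1)$ is $2$-rising. Hence $\tilde w_t$ has slope $s=O(b)$, and $|\dot x_t|\ge e^{\bar H}/6$. Lemma \ref{var} gives $|\dot y_t|+|\dot s|\le C\beta|\dot x_t|$.

The point $z_t$ and the parameter move by at most $Ce^{-0.6\bar r}\le B^{-m}$. By (P) and \eqref{adm}, the estimates \eqref{A} apply to $A_m$ at $(z_t,s)$ along the whole path. They give $|\dot A_m|\ge e^{\bar H}/2$. But $|A_m|\le e^{-\bar r}$ at $a$, and $|A_m|\le|A_{m'}|+\beta^m\le2e^{-\bar r}$ at $a'$. Thus $|a-a'|\le6e^{-\bar H-\bar r}$, a contradiction.
\end{proof}

\begin{prop}\label{measure}
$\Leb(\mathcal E_n)\le\eps e^{-\alpha n/40}$, and $\mathcal E_n=\emptyset$ if $n<\frac12\log(1/\eps)$.
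\end{prop}
\begin{proof}
Let $a\in\mathcal E_n$. By Lemma \ref{deep}, $\zeta$ has a return. So $h(\zeta)<0$, and Lemma \ref{value} applies with $T\le t_1\le n$. As $\mm(a)\ge-\eps$, we get $|h(\zeta)|\le2\eps$ and $(4+5\delta)^{-T}\le4\eps/\delta$. This proves the second assertion. It also gives, for every return,
\begin{equation}\label{first}
e^{-H_i}\le|w_T|^{-1}\le(4-5\delta)^{1-T}\le C_\delta\,\eps e^{3\delta n}.
\end{equation}

Fix a cell and a pattern $(t_i,\bar r_i,\bar H_i)_{i\le s}$, and let $E$ be the corresponding subset of $\mathcal E_n$. Lemmas \ref{ess}(b) and \ref{deep} give $\sum\bar r_i\ge\alpha n/8$. Put $\rho_i=e^{-\bar H_i-0.6\bar r_i}$ and $\rho_i'=e^{-\bar H_i-0.9\bar r_i}$. Then $\rho_{i+1}\le\rho_i'$. By Lemma \ref{sep}, the part of $E$ in any interval of length $\rho_i$ has diameter at most $\rho_i'$. It is therefore covered by at most $2\rho_i'/\rho_{i+1}$ intervals of length $\rho_{i+1}$. Using \eqref{first}, the outer measure of $E$ is at most
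$$(\eps+\rho_1)\prod_{i\le s}\frac{2\rho_i'}{\rho_i}\le\eps e^{\alpha^2n}e^{-\alpha n/32}.$$

A pattern is determined by the $t_i$, the $\bar H_i$ and the partial sums of the $\bar r_i$. These are three subsets of $\{0,\dots,3n\}$ with $s\le3n/R$ elements. For large $R$ there are thus at most $e^{\alpha^2n}$ patterns. Summing over cells and patterns finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Summing Proposition \ref{measure} over $n$ gives Theorem A(a) with $c=\alpha/100$. Letting $\eps\to0$ in its second assertion shows that $a^*$ is good. Choose $\alpha$ so that $\chi_0>\frac12\log2-\eta$.

Let $a$ be good and $z\in K_a$. Replacing $z$ by $fz$ if necessary, assume $fz\notin I$, and apply Sect.\ref{bf} with $n=\infty$. If $z$ has no close return, there are infinitely many free times, and \eqref{free} gives the conclusion. If it has a close return $t$, start again from $z'=f^tz$.

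A close return $t'$ of $z'$ satisfies $t'>2t$. Indeed, otherwise $2t'-1\le10(t-1)$. Then Lemma \ref{bind}(b) at $t$, together with $(G_{2t'-1})$, gives
$$|w_{2t'-1}(z')|\ge\tfrac23e^{-\alpha(2t'-1)}|w_{t'}(z')|,$$
contrary to Lemma \ref{bind}(b) at $t'$.

If we start again only finitely many times, we conclude as before. Otherwise the successive close return times $T_1,T_2,\dots$ at least double. Then \eqref{free} gives the conclusion for large $l$, with $n_l=T_l-1$ and $s_l=1+T_1+\dots+T_{l-1}$. \qed

\medskip
The same argument gives a criterion needed below. For general criteria of this kind, see \cite{CP}.

\begin{lemma}\label{crit}
If $a$ is good and $K_a$ contains no critical point of order $\infty$, then $K_a$ is a hyperbolic set.
\end{lemma}
\begin{proof}
A return of depth $r$ lies within $e^{-r}$ of a critical point of order at least $3r/L$. By compactness, the depths of the returns of points of $K_a$ are bounded. Hence so are the close return times. Since these double, every point of $K_a$ reaches in bounded time a point without close return. By \eqref{free} and Lemma \ref{bind}(a), $\|Df^n\|\ge{\rm const}\cdot e^{\chi_0n}$ on $K_a$.

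A continuous invertible cocycle over a compact set has a dominated splitting if the ratio of its singular values grows uniformly exponentially \cite[Theorem A]{BG}. This applies here because $|\det Df|<1$. The dominating bundle is expanded, and the other is contracted.
\end{proof}

\section{Optimality of the bound for the H\'enon family}

In this section we prove Theorem B. We find many parameters with a tangency whose forward orbit expands at a rate close to $\log2$. Periodic orbits passing near the tangency then have about half this exponent; the same halving appears at $a^*$ in \cite{T4}. The abundance of such parameters comes from a Marstrand-type argument in $J$, as in \cite{PY}, refined by a decomposition into scales in the manner of \cite{PS}. Letters used for auxiliary quantities in Sect.3 are now free for other use.

\subsection{Orbits with prescribed itineraries}
Orbits of $H_{a,J}$ are solutions of
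\begin{equation}\label{rec}
x_{j+1}+Jx_{j-1}=1-ax_j^2.
\end{equation}
Let $M$ be a large even integer and $\varrho=2^{-M}$. A word $(\omega_j)_{i<j<i'}$ in the symbols $\pm$, with $-\infty\le i<i'\le\infty$, is \emph{admissible} if the block $+-^M$ occurs at most at its beginning. Let $(x_j^0)$ be the orbit of $1-2x^2$ in $[-1,1]$ with these signs, ending at $x_{i'}^0=0$ if $i'<\infty$. A point with $|x|<\varrho/2$ is followed by the signs $+-^M$, so $|x_j^0|\ge\varrho/2$.

\begin{lemma}\label{itin}
Let $a-2$, $J$ and the boundary values $x_i,x_{i'}$ (at finite ends) be complex numbers of modulus at most $\varrho^8$. For each admissible word, \eqref{rec} has a solution on $i<j<i'$ with $|x_j-x_j^0|\le\varrho^4$. It is holomorphic in the data, and real for real data.
\end{lemma}
\begin{proof}
Let $\phi$ be as in \eqref{cheb}, with $\varrho/2$ in place of $\delta$. Use the norm $\sup_j|x_j|/\phi(x_j^0)$. On the ball of radius $\varrho^4$ about $x^0$, consider the map
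$$x_j\mapsto\omega_j\sqrt{(1-x_{j+1}-Jx_{j-1})/a}.$$
The radicand is $(x_j^0)^2(1+O(\varrho^2))$. So by \eqref{cheb} the Lipschitz constant is at most $\frac12+O(\varrho^2)$. The center moves by $O(\varrho^6)$, and the contraction principle applies.
\end{proof}

A \emph{future} $\omega=\omega_1\omega_2\cdots$ thus defines a function $x_1=\psi_\omega(x_0)$, and a \emph{past} $\kappa=\cdots\kappa_{-2}\kappa_{-1}$ defines $x_{-1}=\xi_\kappa(x_0)$. For a pair $\iota=(\kappa,\omega)$ put
$$g_\iota(x)=1-ax^2-J\xi_\kappa(x)-\psi_\omega(x).$$
Zeros of $g_\iota$ give bounded orbits, and double zeros give tangencies.

Let $\omega^*=+-^\infty$. Let $\kappa^*=\cdots--+$ if $J>0$, and $\kappa^*=\cdots++-$ if $J<0$. The corresponding functions $\psi^*,\xi^*,g^*$ are holomorphic on a fixed polydisc, where $g^*=1-ax^2-x^+(a)+O(J)$. In the notation of Sect.\ref{position}, we have $h=x_1-\psi^*(x_0)$ and $\partial h/\partial x_{-1}=-J$. So the proof of Lemma \ref{env} shows that $\xi^*$ is the curve used to define $\mm$. Thus
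\begin{equation}\label{hY}
\mm=\max g^*,\qquad h=g^*(x_0)+Y,\quad\text{where }Y=J(\xi^*(x_0)-x_{-1}).
\end{equation}
By Lemmas \ref{env} and \ref{value}, a critical point of order $\infty$ in $K_a$ satisfies
\begin{equation}\label{hineq}
h\le0\le Y,\qquad h+h^2\ge\mm(a)+Y/2.
\end{equation}
If $\mm(a^*)>0$, there would be no such point at $a^*$, and $K_{a^*}$ would be hyperbolic by Lemma \ref{crit}. Hence $\mm(a^*)=0$. It follows that $a^*(J)=2+O(J)$ extends holomorphically across $J=0$ from each side, and that $\partial_a\mm=\frac13+O(J)$ near $a^*$.

Let $x,x'$ be two solutions of \eqref{rec} with $x_0=x_0'$. Put $d_j=x_j'-x_j$ and $q_j=a(x_j+x_j')$. Then $d_{j+1}+Jd_{j-1}=-q_jd_j$, and so
\begin{equation}\label{diff}
d_1=\frac{d_n}{\tau_1\cdots\tau_{n-1}},\qquad Jd_{-1}=\frac{J^ld_{-l}}{\tau_{-1}\cdots\tau_{-l+1}},
\end{equation}
where $\tau_{\pm1}=-q_{\pm1}$ and $\tau_{\pm j}=-q_{\pm j}-J/\tau_{\pm(j-1)}$. For solutions given by Lemma \ref{itin}, as long as the two words agree,
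\begin{equation}\label{tau}
\tau_j=-2(x_j^0+x_j'^{\,0})(1+O(\varrho^2)).
\end{equation}

We need sharper estimates along long runs of one symbol. Let $\Lambda$ be the unstable eigenvalue of $Q$. Let $\nu\asymp|J|$ be the modulus of the stable eigenvalue of $Q$ if $J>0$, and of $P$ if $J<0$.

Consider two admissible futures which begin with $+-^N$, $N\ge M$, and first differ at the index $n$. Define $u,u'\in[0,1]$ by $x_{N+2}^0=-\cos\pi u$, so that $x_1^0=\cos(2^{-N-1}\pi u)$, and similarly for $u'$. For $j\le N-M$, comparison with $Q$ shows that $\pm\tau_j=\Lambda+O(3^{j-N}+3^{-j}|J|)$. Use \eqref{tau} for the other $j$, and compare \eqref{diff} with its version for $(a,J)=(2,0)$. This gives
\begin{equation}\label{fut}
\psi_{\omega'}-\psi_\omega=\frac{\pi^2}8\Lambda^{-N}(u^2-u'^2)\exp O\bigl(\varrho+(n-N)\varrho^2\bigr).
\end{equation}

The solution of $\kappa^*$ has all its terms of modulus at least $0.19$, and converges exponentially to the saddle. Compare it with a solution bounded by $2$ for which $|q_{-j}|\ge1/3$ for $0<j<k$. Then $|d_{-j}|\le C(C|J|)^{k-j}$. So these $\tau_{-j}$ differ from the unstable eigenvalue of the saddle by terms with bounded sum, and
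\begin{equation}\label{past}
|Jd_{-1}|\asymp\nu^k|d_{-k}|.
\end{equation}
For the same reason \eqref{past} holds for two solutions of Lemma \ref{itin} whose words end with $\kappa^*_{-k}\cdots\kappa^*_{-1}$.

\subsection{A Cantor family of tangencies}
Fix a small $J_0\ne0$. Let $M$ be the largest even integer with $|J_0|\le\varrho^{20}$, and let $k$ be large depending on $J_0$. Evaluating $\Lambda$ and $\nu$ at $(a^*(J_0),J_0)$, let $N$ be maximal with $\Lambda^{-N}\ge\nu^k/\varrho$, and put
$$\eps=\frac{3\pi^2}8\Lambda^{-N}.$$
Then $N\le CMk$, and $\eps$ is exponentially small in $k$. Let $\mathbb D$ be the complex polydisc
$$|a-a^*(J_0)|\le c|J_0|,\qquad|J-J_0|\le c|J_0|,\qquad|x|\le\varrho^8.$$
Define $\mathbb D_k$ in the same way, with $C|J_0|/k$ in place of $c|J_0|$. Below, $\lesssim$ denotes an inequality up to a factor $2^{CM}$, and $o(1)$ tends to $0$ as $J_0\to0$, uniformly in large $k$.

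We use the futures consisting of $+-^N$ followed by blocks of length $M/2$, none of which is $-^{M/2}$. We use the pasts
$$\kappa=\tilde\kappa\,\vartheta\,\kappa^*_{-k}\cdots\kappa^*_{-1},\qquad\tilde\kappa=\cdots+\pm+\pm+\pm,$$
where the signs $\pm$ are arbitrary. The word $\vartheta$ is empty if $J_0<0$, and is $-++$ if $J_0>0$.

For $J_0>0$ these pasts are not admissible, because $X=x_{-k-2}$ must be small. The words on the two sides of this index are admissible, and we solve them with the boundary value $X$. By \eqref{diff}, the remaining equation is
$$g^*(X)+J(\xi^*(X)-x_{-k-3})+O(3^{-k})=0.$$
On $\mathbb D$, for $|X|\le2\sqrt{J_0}$, its left-hand side is $-2X^2+\sqrt2J_0+O(cJ_0)$. By Rouch\'e's theorem it has a simple root $X=2^{-1/4}\sqrt{J_0}(1+O(c))$, holomorphic on $\mathbb D$. So $\xi_\kappa$ is defined on $\mathbb D$. For two such pasts \eqref{tau} remains true, except that $\tau_{-k-2}=-2^{7/4}\sqrt{J_0}(1+O(c))$.

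Let $\iota,\iota'$ be two of our pairs, whose futures first differ at $n$ and whose pasts first differ at $-l$. Put
$$\mathsf U=J(\xi_{\kappa'}-\xi_\kappa),\qquad\mathsf S=\psi_{\omega'}-\psi_\omega.$$
On $\mathbb D_k$, the quantity $\nu^k$ varies by a bounded factor, and $\Lambda^N$ by a factor $1+O(\varrho)$. Also $u,u'\ge\varrho$ and $c\varrho2^{N-n}\le|u-u'|\le C2^{N-n}$. So \eqref{diff}--\eqref{past} give, on $\mathbb D_k$,
\begin{equation}\label{size}
\begin{gathered}
\eps(|J_0|/5)^{l-k}\lesssim|\mathsf U|\le C\varrho\eps,\\
\eps(2+\varrho)^{N-n}\lesssim|\mathsf S|\le C\eps(2-\varrho)^{N-n}.
\end{gathered}
\end{equation}
By \eqref{diff} and \eqref{tau}, the oscillations of $\log(\mathsf U/J^l)$ and $\log\mathsf S$ on $\mathbb D$ are $O(l\varrho^2+1)$ and $O(n\varrho^2+1)$. Cauchy's estimate gives, on the polydisc of half the radii,
\begin{equation}\label{logder}
\|d\log(\mathsf U/J^l)\|\le C\frac{l\varrho^2+1}{|J_0|},\qquad\|d\log\mathsf S\|\le C\frac{n\varrho^2+1}{|J_0|}.
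\end{equation}

The upper bounds in \eqref{size} also hold when $\iota'=(\kappa^*,\omega^*)$. Thus $g_\iota-g^*=O(\eps)$ on $\mathbb D_k$, and on a smaller polydisc its derivatives tend to $0$ as $k\to\infty$. Therefore $g_\iota$ has a unique critical point near $0$, and the critical value $G_\iota(a,J)$ satisfies $\partial_aG_\iota=\frac13+O(\varrho)$. It vanishes on a holomorphic curve $a=T_\iota(J)$, defined for $|J-J_0|\le2|J_0|/k$, with $|T_\iota'|\le C$.

\begin{lemma}\label{periodic}
For real $J$ and $a=T_\iota(J)$, the non wandering set is not hyperbolic, and $\chi_{\min}(H_{a,J})\le\frac12\log2+o(1)$. In particular $T_\iota\le a^*$.
\end{lemma}
\begin{proof}
In this proof $C'$ denotes constants independent of $n$. Let $\bar x$ be the double zero of $g_\iota$. Take a large $n$ such that $\omega_1\cdots\omega_n$ contains an odd number of signs $+$. Put $l=\lceil4n/|\log|J||\rceil$ and $p=n+l+2$. Solve \eqref{rec} as above for the word
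$$\omega_1\cdots\omega_{n-1}\,(-\omega_n)\,+\,\kappa_{-l}\cdots\kappa_{-1},$$
with $x_0=x_p=x$. Zeros of $\hat g(x)=1-ax^2-Jx_{p-1}-x_1$ give periodic orbits.

By \eqref{diff} and \eqref{tau}, for $|x|\le\varrho^8$ we have
$$\frac{(2+\varrho)^{-n}}{C'}\le|\psi_\omega-x_1|\le C'(2-\varrho)^{-n},\qquad|\xi_\kappa-x_{p-1}|\le C'|J|^{l/2}\le C'e^{-2n}.$$
The parity condition makes $\psi_\omega-x_1$ positive for real $x$. Hence $\hat g(\bar x)>0$, and $\hat g$ has a zero $x$ with $|x-\bar x|\le C'(2-\varrho)^{-n/2}$. By Cauchy's estimate, $|\hat g'(x)|\le C'(2-\varrho)^{-n/2}$.

Let $\mathcal M\colon(d_0,d_1)\mapsto(d_p,d_{p+1})$ be the monodromy of the linearization of \eqref{rec} along this periodic orbit. Then $\mathcal M-{\rm Id}$ sends $(1,\partial_xx_1)$ to $(0,\hat g'(x))$. It sends $(0,1)$ to a vector with first entry $\tau_1\cdots\tau_{p-1}$, where now $q_j=2ax_j$. We have
$$\prod_{j<n}4|x_j^0|\le2^n\bigl(1-(x_1^0)^2\bigr)^{-1/2}\le C'2^n,$$
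and all $|\tau_j|\le5$. So by \eqref{tau},
$$|\det(\mathcal M-{\rm Id})|\le C'(2-\varrho)^{-n/2}(2+\varrho)^n5^l.$$
Since $|\det\mathcal M|<1$, the trace and the eigenvalues of $\mathcal M$ obey the same bound. Letting $n\to\infty$ gives $\chi_{\min}\le\frac12\log2+C/M$.

These periodic points converge to $(\bar x,\xi_\kappa(\bar x))$, which is therefore non wandering. As $g_\iota'(\bar x)=0$, the derivatives $\partial_xx_j$ of its past and future solutions form a nonzero solution of the linearized equation. This solution is bounded, by Cauchy's estimate, which is impossible on a hyperbolic set.
\end{proof}

\subsection{Transversality}
Write $J=J_0+t|J_0|/k$, and put
$$Z_\iota(t)=\frac{a^*(J)-T_\iota(J)}\eps,\qquad W=Z_\iota-Z_{\iota'}.$$
For $\theta\in[0,1]$ let $X_\theta$ be the critical point of $(1-\theta)g_\iota+\theta g_{\iota'}$ at $a=T_\iota(J)$. Its $J$-derivative is bounded by $C$. Let $U(t)$, $S(t)$ be the averages over $\theta$ of $\mathsf U$, $\mathsf S$ at $(T_\iota(J),J,X_\theta)$. Differentiating the critical value in $\theta$ gives $G_{\iota'}(T_\iota,J)=-U-S$. Hence
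\begin{equation}\label{W}
W=\frac{U+S}{\Gamma\eps},\qquad\text{where $\Gamma=\tfrac13+O(\varrho)$ is holomorphic for $|t|\le2$.}
\end{equation}
In particular $|W''|\le C$ and $|\Gamma'|\le C$ on $[0,1]$. Taking $\iota'=(\kappa^*,\omega^*)$ and using \eqref{fut}, we get $Z_\iota=u^2+O(\varrho)$. So for $t\in[0,1]$,
\begin{equation}\label{range}
0\le Z_\iota\le1+C\varrho.
\end{equation}

\begin{lemma}\label{trans}
Let $d=\max\{(|J_0|/5)^{l-k},(2+\varrho)^{N-n}\}$. Then $d\lesssim|W|+|W'|$ on $[0,1]$, and $\Leb\{t\in[0,1]\colon|W|\le s\}\lesssim s/d$ for all $s>0$.
\end{lemma}
\begin{proof}
For real data $\mathsf U$ and $\mathsf S$ have constant signs. So $U$ and $S$ satisfy \eqref{size}, and $\eps d\lesssim\max\{|U|,|S|\}$. Both claims are clear unless
\begin{equation}\label{cancel}
|U+S|\le\tfrac12\max\{|U|,|S|\}
\end{equation}
for some $t$. In that case $U$ and $S$ have opposite signs, and \eqref{size} gives $n\le CMl$. By \eqref{logder}, on all of $[0,1]$,
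$$|U'/U|=(1+o(1))\,l/k,\qquad|S'/S|=o(1)\,l/k.$$
As $l\ge k$, we get $|U'+S'|\ge|U|/2$ wherever \eqref{cancel} holds. This proves the first claim. Also $\log|U/S|$ is monotone, with derivative of modulus at least $1/2$. This proves the second.
\end{proof}

\subsection{Proof of Theorem B}
Choose $\iota$ at random, with independent past and future. The signs of $\tilde\kappa$ are independent and fair. For the future, start from independent uniformly distributed blocks, multiply this law by the density $2u$, and normalize. The normalizing constant is $1+O(\sqrt\varrho)$.

Fixing the $j$ symbols after $+-^N$ confines $u$ to a dyadic interval of length $2^{-j}$. Its mass before reweighting is at most $2^{-j}(1-\sqrt\varrho)^{-j}$. Since $|\log|J_0||\le CM$, for independent $\iota,\iota'$ and $s\le1$ we have
\begin{equation}\label{dim}
\mathbb P(d\le s)\le Cs^{1-C\sqrt\varrho}\cdot s^{2c/M}\le Cs^{1+c/M}.
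\end{equation}

Let $\mu_t$ be the law of $Z_\iota(t)$, and let $s_0=2^{-M^3}$. We claim that for every interval $E$,
\begin{equation}\label{coarse}
\mu_t(E)\lesssim|E|^{1/2},\qquad\text{and}\qquad\mu_t(E)\le(1+o(1))s_0\ \text{ if }|E|=s_0.
\end{equation}
Fix the past, so that $U=0$, and consider the futures with $Z_\iota\in E$. By \eqref{size}, any two of them satisfy $(2+\varrho)^{N-n}\lesssim|E|$. This gives the first bound. If $|E|=s_0$, any two satisfy $|u^2-u'^2|\le(1+o(1))s_0$. Indeed, this follows from \eqref{fut} and \eqref{W} if $n-N\le2M^3$, and is obvious otherwise. Covering these values of $u$ by dyadic intervals of length $s_0^2$ gives the second bound.

Let $\varphi_s=s^{-1}1_{[0,s]}$. By \eqref{coarse}, $\|\mu_t*\varphi_{s_0}\|_2^2\le1+o(1)$. For $s\le s_0$,
$$\int_0^1\|\mu_t*(\varphi_s-\varphi_{2s})\|_2^2\,dt=\mathbb E\int_0^1\frac1s\Psi'(W/s)\,dt.$$
Here $\Psi'$ is the autocorrelation of $\varphi_1-\varphi_2$. It has integral zero, so we may take its primitive $\Psi$ to be supported in $[-2,2]$.

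By Lemma \ref{trans} and \eqref{dim}, the pairs with $d<s^{1/4}$ contribute
$$\lesssim\mathbb E[d^{-1};\,d<s^{1/4}]\lesssim s^{c/M}.$$
For the other pairs, $d\lesssim|W'|$ wherever $|W|\le2s$, because $s\le s_0$. Integration by parts gives
\begin{align*}
\left|\int_0^1\frac1s\Psi'(W/s)\,dt\right|&=\left|\left[\frac{\Psi(W/s)}{W'}\right]_0^1+\int_0^1\frac{\Psi(W/s)W''}{(W')^2}\,dt\right|\\
&\lesssim\frac{1_{|W(0)|\le2s}+1_{|W(1)|\le2s}}d+\frac s{d^3}.
\end{align*}
By \eqref{coarse}, these pairs contribute $\lesssim s^{1/4}$.

The square roots of these bounds, summed over dyadic $s\le s_0$, add up to at most $2^{CM}s_0^{c/M}=o(1)$. Therefore $\int_0^1\|\mu_t*\varphi_s\|_2^2\,dt\le1+o(1)$ for all dyadic $s\le s_0$. The Cauchy--Schwarz inequality gives
$$1\le\|\mu_t*\varphi_s\|_2^2\,\Leb({\rm supp}\,\mu_t+[0,s]).$$
Letting $s\to0$ we obtain
\begin{equation}\label{supp}
\int_0^1\frac{dt}{\Leb({\rm supp}\,\mu_t)}\le1+o(1).
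\end{equation}
Every point of ${\rm supp}\,\mu_t$ is some $Z_\iota(t)$, by compactness and continuity in $\iota$.

Let $\mathcal T(J)$ be the set of $a$ for which the non wandering set is not hyperbolic and $\chi_{\min}<\frac12\log2+\eta$. For $i\ge1$ put
$$F_i(J)=\min\left\{2,\ \inf_{0<\eps'<1/i}\frac{\eps'}{\Leb(\mathcal T(J)\cap[a^*-\eps',a^*])}\right\}.$$
Let $J_0$ be small in terms of $\eta$, where we may assume $\eta<1$. By Lemma \ref{periodic}, \eqref{range} and \eqref{supp}, the mean of $F_i$ over $[J_0,J_0+|J_0|/k]$ is at most $1+\eta$ for all large $k$. By Lebesgue's differentiation theorem, $F_i(J_0)\le1+\eta$ for almost every such $J_0$ and all $i$. So $\mathcal T(J_0)$ has upper density at least $1-\eta$. Intersecting with the set of Theorem A finishes the proof. \qed

\section{Prevalence of uniform hyperbolicity}

We prove Theorem C. The critical values which do not escape at once form a cluster of relative size $O(|J|)$. We steer this cluster into a gap of relative size $\asymp\sqrt{|J|}$. In this section Lemma \ref{itin} is used with a fixed $M$, so that constants do not depend on $J$. We fix a small $J\ne0$, and let $\bar x=O(J)$ be the maximum point of $g^*$ at $a^*$.

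\subsection{The gap}
Let $\varsigma$ be the sign of $-J$. Solve \eqref{rec} for the word $+-^N\varsigma$, with boundary values $x_0=x$ and $x_{N+3}=X$. Put
$$F_N(a,x,X)=\psi^*(x)-x_1,\qquad\eps_N=F_N(a^*,\bar x,0).$$
By \eqref{diff} and comparison with $Q$, we have $F_N\asymp\Lambda^{-N}$ and $|\partial_XF_N|\asymp\Lambda^{-N}$. By Cauchy's estimate, $\|d\log F_N\|\le CN$.

\begin{lemma}\label{gap}
There is $c_1>0$ such that the following holds for large $N$. If $|a-a^*|\le C\eps_N$, then every point with $|x_0-\bar x|\le C\sqrt{\eps_N}$ and $|h+\eps_N|\le c_1\sqrt{|J|}\,\eps_N$ escapes to infinity.
\end{lemma}
\begin{proof}
We have $F_N(a,x_0,0)=\eps_N(1+O(N\sqrt{\eps_N}))$. So for small $c_1$, $h=-F_N(a,x_0,X)$ for some $|X|\le\sqrt{|J|}/2$. An orbit is determined by $(x_0,x_1)$. Hence this orbit reaches $(X,x_{N+2})$, with $x_{N+2}$ close to $\varsigma/\sqrt2$. By \eqref{hY}, the value of $h$ there is at least $\mm(a)-0.6|J|+1.4|J|>0$.
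\end{proof}

\subsection{Proof of Theorem C}
Let $(x_j)$ be the orbit of a critical point of order $\infty$ in $K_a$. Suppose that its backward signs first differ from $\kappa^*$ at the index $-l$, a zero counting as a difference. Then $|d_{-l}|\asymp1$ in \eqref{past}, and so
\begin{equation}\label{cluster}
\nu(a)^l/C_1\le Y\le C_1\nu(a)^l.
\end{equation}
If the signs never differ, then $Y=0$.

Write $\nu=\nu(a^*)$. For large $k$, choose $N$ with $c\nu^k\le\eps_N\le\nu^k/(10C_1)$. Let
$$\mathcal I_k=\{a\colon|\mm(a)+\eps_N|\le\tfrac12c_1\sqrt{|J|}\,\eps_N\}.$$
This is an interval of length at least $c\sqrt{|J|}\,\nu^k$, contained in $[a^*-C\nu^k,a^*]$. On it $\nu(a)^k/\nu^k$ tends to $1$ as $k\to\infty$.

Suppose that $a\in\mathcal I_k$ and that $K_a$ contains a critical point of order $\infty$. By \eqref{hineq}, both $|h|$ and $Y$ are at most $2|\mm(a)|\le3\eps_N$. Then \eqref{cluster} forces $l>k$ or $Y=0$, and hence $Y\le C|J|\eps_N$. By \eqref{hY} and \eqref{hineq},
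$$|h-\mm(a)|\le Y+h^2\le C|J|\eps_N\le\tfrac12c_1\sqrt{|J|}\,\eps_N.$$
Also $g^*(x_0)=h-Y\ge-6\eps_N$, so $|x_0-\bar x|\le C\sqrt{\eps_N}$. By Lemma \ref{gap} the point escapes, a contradiction.

By Lemma \ref{crit}, $K_a$ is therefore hyperbolic for every good $a\in\mathcal I_k$. Given a small $\eps$, take the least $k$ with $C\nu^k\le\eps$. Then $\mathcal I_k\subset[a^*-\eps,a^*]$ and $|\mathcal I_k|\ge c|J|^{3/2}\eps$. By Theorem A(a), the parameters in $[a^*-\eps,a^*]$ which are not good have measure $o(\eps)$. This proves Theorem C. \qed

\end{document}
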